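\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Manjra's characterization of $E$-operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a number field, Manjra characterized the $E$-operators by the
$p$-adic radii of convergence of their formal solutions at infinity.
We reprove his theorem by letting operators act on formal series
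modulo convergent ones. On these quotients the Laplace transform is a
diagonal isomorphism, and both implications come from the fact that it
preserves injectivity.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is a number field and $V_0$ is its set of finite
places. If $v\in V_0$ lies over $p$, then $|p|_v=1/p$ and
$\pi_v=p^{-1/(p-1)}$. We write $\partial=d/dx$. The \emph{Fourier
transform} is the automorphism $\cF$ of $K[x,\partial]$ given by
$x\mapsto\partial$, $\partial\mapsto-x$. By a theorem of the
Chudnovskys \cite{CC}, the minimal operator of a $G$-function
satisfies Galochkin's condition. Andr\'e \cite[IV]{A1} showed that this
condition is equivalent to Bombieri's condition on generic radii of
convergence. The operators satisfying it are the \emph{$G$-operators},
and they can also be recognized from their formal solutions at a single
point \cite{CD}. Their Fourier transforms, the \emph{$E$-operators},
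were introduced by Andr\'e \cite{A2}, who showed that every
$E$-function is annihilated by one and described their solutions at
$0$ and at infinity. Fischler and Rivoal \cite{FR} gave a second proof
of that description. Manjra and Remmal \cite{MR} characterized
$E$-operators by generic radii of convergence, and Manjra
\cite[Theorem 3.1]{Mj} characterized them by their formal solutions at
infinity. This last result is Theorem \ref{main} below.

The proof in \cite{Mj} transforms solutions into solutions. This
requires a finite-part Laplace transform of $x^\alpha(\ln x)^k$ and
$p$-adic bounds for its coefficients. The transformed series satisfy
$\partial^m\psi$ rather than the given operator $\psi$, so repeated
primitives must be estimated as well. The argument is then run again
for the adjoint operator. It also relies on Baldassarri's $p$-adic
Turrittin theorem and, for necessity, on Andr\'e's description of the
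solutions of $E$-operators.

We need none of these steps. A formal fundamental matrix has the
required convergence exactly when the operator is injective on certain
modules of formal series modulo convergent series. These modules
contain no logarithms, and finite sums vanish in them. The Laplace
transform therefore has no boundary terms: it just multiplies the
$n$-th coefficient by a Pochhammer symbol. The same argument gives both
implications. Sufficiency uses only the formal theory of Fuchs and
Frobenius and elementary $p$-adic analysis. Necessity uses in addition
the standard local properties of $G$-operators (Theorem \ref{G}).

The idea of testing an operator on formal modulo convergent series is
Malgrange's \cite{Ma1}, and Ramis \cite{Ra} extended it to Gevrey
series. Laplace transforms with rational coefficients appear in
\cite[\S5]{MR} and \cite[\S2]{FR}; for non-integral exponents ours is,
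up to normalization, their logarithm-free part. The microsolutions used
in \cite{A2,FR} live in a different quotient, that of logarithmic series
by power series. Our contribution is to combine Malgrange's device with
the Laplace transform for the rings of \S2.4.

Section 2 collects classical material. Section 3 states the theorem and
turns convergence into injectivity. The Laplace transform is treated in
section 4, and the two implications in sections 5 and 6.

\section{Notations and preliminaries}

All operators are nonzero. \emph{Order} refers to $\partial$ and
\emph{degree} to $x$. The \emph{leading coefficient} is that of the
highest power of $\partial$. Ordinary points count as regular.

\subsection{Differential systems}
Let $A_L$ be the companion matrix of an operator $L$ of order $n$, so
that $Ly=0$ becomes $Z'=A_LZ$ for the column
$Z=(y,y',\dots,y^{(n-1)})$. If $E$ is an invertible matrix with
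$E'=TE$, then $YE$ solves this system if and only if
\begin{equation}\label{gauge}
Y'=A_LY-YT.
\end{equation}
Two cases will occur:
\[
E=(x-a)^C,\quad T=\frac{C}{x-a};
\qquad
E=\Big(\frac1x\Big)^{\Gamma}\exp(-\Delta x),\quad
T=-\Delta-\frac{\Gamma}{x}.
\]
Here $C,\Gamma,\Delta\in\M_n(K)$ have their eigenvalues in $K$, and
$\Gamma\Delta=\Delta\Gamma$. Replacing $(Y,T)$ by $(YP,P^{-1}TP)$ for a
suitable $P\in\GL_n(K)$, we always take $T$ upper triangular.

\subsection{The Newton-Ramis polygon}
Grade $K[x,\partial]$ by giving $x^j\partial^i$ the weight $j-i$. Let
$L_-$ and $L_+$ be the components of $L$ of lowest and highest weight.
Fuchs' criterion says that $L$ is regular at $0$ (resp.\ at infinity)
if and only if $L_-$ (resp.\ $L_+$) has the same order as $L$. The map
$\cF$ reverses weights and exchanges order and degree.

The polygon $NR(\psi)$ is the convex hull of the half-lines
$\{(u,w):u\le i,\ w=j-i\}$, where $x^j\partial^i$ runs over the
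monomials of $\psi$. A vertical side has slope $\infty$. The maximum of
$u+w$ on the polygon is $\deg\psi$, and the values of $u+w$ at the ends
of the two horizontal sides are $\deg\psi_-$ and $\deg\psi_+$. So the
slopes lie in $\{-1,0\}$ exactly when these three degrees agree. This
gives the known equivalence \cite[V]{Ma2}
\begin{equation}\label{NR}
NR(\cF\phi)\text{ has slopes in }\{-1,0\}
\iff \phi\text{ is regular at }0\text{ and }\infty .
\end{equation}

Suppose that $\phi$ has order $\nu$ and leading coefficient $q$, and is
regular at infinity. Its other coefficients then have degree less than
$\deg q$. Hence
\begin{equation}\label{lead}
\cF\phi\text{ has order }\deg q\text{ and leading coefficient }
cx^\nu,\quad c\in K^\times .
\end{equation}

\subsection{Exponents}
We have $L_\pm(x^\sigma)=I_\pm(\sigma)x^{\sigma+w_\pm}$, where $w_\pm$
is the weight of $L_\pm$ and $I_\pm$ is a polynomial whose degree is
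the order of $L_\pm$. The \emph{exponents} of $L$ at $0$ are the roots
of $I_-(\sigma)$, and those at infinity are the roots of $I_+(-\sigma)$,
counted with multiplicity. Exponents at $a\in K$ are defined by
translation. With $t=x-a$ or $t=1/x$, the method of Frobenius gives the
following.
\begin{itemize}
\item[(F1)] Each exponent is congruent modulo $\bZ$ to some $\sigma$
for which $L$ has a nonzero solution in $t^\sigma\overline K((t))$.
\item[(F2)] If there are $m$ exponents and all are rational, then $L$
has $m$ linearly independent solutions $(y_1,\dots,y_m)t^C$, with
$y_i\in K((t))$ and $C\in\M_m(\bQ)$ upper triangular.
\end{itemize}
These formal statements hold at irregular points too: apply the regular
case to the right factor of $L$ of slope $0$ \cite[\S\S3.1, 3.3]{VS}.

The next lemma is an elementary case of formal stationary phase.

\begin{lemma}\label{exp}
Let $\phi$ be regular at $a\in K$, with leading coefficient $q$, and
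let $\psi=\cF\phi$. Then $e^{-ax}\psi e^{ax}$ has exactly $\ord_aq$
exponents at infinity. They are all rational if and only if the
exponents of $\phi$ at $a$ are all rational.
\end{lemma}

\begin{proof}
As $e^{-ax}\psi e^{ax}=\cF(\phi(x+a,\partial))$, we may take $a=0$. The
order of $\psi_+=\cF(\phi_-)$ is the degree of $\phi_-$, which is
$\ord_0q$ by regularity. Being homogeneous, $\phi_-$ has the form
$x^kP(x\partial)$ or $\partial^kP(x\partial)$, with $k\ge0$ and $P$ a
polynomial. Since $\cF(x\partial)=-x\partial-1$, the polynomials $I_-$
of $\phi$ and $I_+$ of $\psi$ are $P(\sigma)$ and $\pm P(-\sigma-1)$,
up to factors $\sigma-n$ with $n\in\bZ$.
\end{proof}

\subsection{Radii of convergence}
For $f=\sum c_nt^n\in K((t))$ put $r_v(f)=\liminf|c_n|_v^{-1/n}$. For
$Y\in\GL_n(K((t)))$, let $R_v(Y)$ be the least $r_v$ of an entry of $Y$
or of $Y^{-1}$. For $s=0,1$ define
\[
B_s=\Big\{f\in K((t)):\ \prod_{v\in V_0}\min(r_v(f)\pi_v^s,1)\ne0\Big\}.
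\]
The condition is unaffected if finitely many radii are multiplied by
positive constants. Because $\min(r,r',1)\ge\min(r,1)\min(r',1)$, the
set $B_s$ is a ring, and
\begin{equation}\label{GL}
\prod_{v\in V_0}\min(R_v(Y)\pi_v^s,1)\ne0\iff Y\in\GL_n(B_s).
\end{equation}
This ring contains $K[t,1/t]$ and is stable under $d/dt$.

All the $p$-adic analysis we need is in the following lemma. Write
$(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$; the estimate used for
this symbol is classical (cf.\ \cite{Cl}).

\begin{lemma}\label{B}
Let $\alpha\in\bQ$, $c\in K$ and $f\in K((t))$.
\begin{itemize}
\item[(1)] For $\alpha>0$, a series $\sum_{n\ge0}c_nt^n$ lies in $B_0$
if and only if $\sum_{n\ge0}(-1)^n(\alpha)_nc_nt^n$ lies in $B_1$.
\item[(2)] $B_0$ contains $K(t)$ and $(1+ct)^\alpha$.
\item[(3)] If $t\,df/dt+\alpha f\in B_0$, then $f\in B_0$.
\item[(4)] If $0\ne f\in B_s$ and $df/dt=gf$ with $g\in B_s$, then
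$1/f\in B_s$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose $|\alpha|_v\le1$. The number of factors of $(\alpha)_n$
divisible by $p^j$ is within $1$ of $n/p^j$, and is zero once $p^j$
exceeds a fixed multiple of $n$. So
$\ord_p(\alpha)_n=n/(p-1)+O(\log n)$, and
$|(\alpha)_n|_v^{1/n}\to\pi_v$. At the finitely many other places,
$|(\alpha)_n|_v=|\alpha|_v^n$. The radius is therefore multiplied by
$\pi_v^{-1}$ for almost all $v$, and by a positive constant for the rest.

(2) The coefficients of these series are $v$-integral for almost all
$v$, and grow at most geometrically for every $v$.

(3) For each $v$ we have $1/n\ll|n+\alpha|_v\ll1$ as $n\to\infty$, so
the two series have the same radii.

(4) Let $0<r<\min(r_v(f),r_v(g))$. Then $f$ has no zero in $\bC_p$ with
$0<|t|_v\le r$, since $df/dt$ would vanish there to lower order than
$gf$. By the theory of Newton polygons,
$f=bt^k(1+\sum_{n\ge1}b_nt^n)$ with $|b_n|_vr^n\le1$. The inverse of the
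last factor satisfies the same bounds. Hence
$r_v(1/f)\ge\min(r_v(f),r_v(g))$.
\end{proof}

\subsection{$G$-operators and $E$-operators}
An operator $\phi\in K[x,\partial]$ of order $\nu\ge1$ has the
\emph{local Bombieri property} at $a\in K$ if $Z'=A_\phi Z$ has a
solution $Y_a(x-a)(x-a)^C$, where $Y_a\in\GL_\nu(B_0)$ and
$C\in\M_\nu(K)$ has rational eigenvalues. As in \cite[\S2.5]{Mj}, a
\emph{$G$-operator} is an operator with this property at $0$, and an
\emph{$E$-operator} is the image of a $G$-operator under $\cF$.

The following standard result is used only for necessity.

\begin{theorem}[Katz, Andr\'e, Christol--Dwork]\label{G}
A $G$-operator is regular with rational exponents at every point,
including infinity. It has the local Bombieri property at every
$a\in K$.
\end{theorem}

Indeed, at a regular point with rational exponents the local property
is equivalent to Bombieri's condition $\prod_vR_v(\phi,1)\ne0$ on the
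generic radii; see \cite[\S6]{CD}, or \cite[Th\'eor\`eme 2.4.2]{MR} with
all $r_v=1$. A translation preserves that condition, as it changes only
finitely many of the factors, all of which are positive. The condition
implies the first assertion by Katz's theorem
\cite[Th\'eor\`eme 3.4]{A2}.

\section{The main theorem}

In \cite[\S2.3]{Mj}, $K$ is taken large enough for the formal
decomposition at infinity to be defined over it. For us this means that
$K$ contains the roots of the leading coefficient of $\cF^{-1}\psi$.
They will be the diagonal entries of $-\Delta$.

\begin{theorem}[Manjra]\label{main}
An operator $\psi\in K[x,\partial]$ of order $\mu$ is an $E$-operator
if and only if the following three conditions hold.
\begin{itemize}
\item[(1)] Some coefficient of $\psi$ is not constant.
\item[(2)] Every slope of $NR(\psi)$ is $-1$ or $0$.
\item[(3)] The system $Z'=A_\psi Z$ admits a solution
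\[
Y\Big(\frac1x\Big)\Big(\frac1x\Big)^{\Gamma}\exp(-\Delta x)
\]
in which $\Gamma\in\M_\mu(K)$ has rational eigenvalues,
$\Delta\in\M_\mu(K)$ is diagonal and commutes with $\Gamma$, and
$Y\in\GL_\mu(K((t)))$ satisfies
$\prod_{v\in V_0}\min(R_v(Y)\pi_v,1)\ne0$.
\end{itemize}
\end{theorem}

By \eqref{GL}, the requirement on $Y$ is that $Y\in\GL_\mu(B_1)$. If
$\mu=0$, then (3) is void, and by \eqref{NR} and \eqref{lead} both sides
say that $\psi=cx^\nu$ with $\nu\ge1$. From now on $\mu\ge1$.

\subsection{Preliminary results}
We treat two situations together. At a point $a\in K$, let $t=x-a$ and
$B=B_0$. At infinity, let $t=1/x$ and $B=B_1$. In both, $B$ contains
$K[x]$ and is stable under $\partial$. For $\lambda\in B$, let
$D(\lambda)$ be the $B$-module $K((t))/B$, with $\partial$ acting by
$f\mapsto f'+\lambda f$.

For $a\in K$ and $\alpha\in\bQ$, the modules $D(\alpha/(x-a))$ at $a$
and $D(a-\alpha/x)$ at infinity are respectively
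\[
\cM_{a,\alpha}=\frac{(x-a)^\alpha K((x-a))}{(x-a)^\alpha B_0},
\qquad
\cN_{a,\alpha}=\frac{e^{ax}x^{-\alpha}K((1/x))}{e^{ax}x^{-\alpha}B_1},
\]
with the usual derivation. They depend on $\alpha$ only modulo $\bZ$.

\begin{lemma}\label{key}
Let $L\in K[x,\partial]$ have order $n$ and a leading coefficient
invertible in $B$. Let $Y\in\GL_n(K((t)))$ satisfy \eqref{gauge}, where
$T\in\M_n(B)$ is upper triangular with diagonal $\tau_1,\dots,\tau_n$.
\begin{itemize}
\item[(1)] If $L$ is injective on every $D(\tau_j)$, then
$Y\in\GL_n(B)$.
\item[(2)] If $Y\in\GL_n(B)$ and every $\partial-\tau_j$ is injective
on $D(\lambda)$, then $L$ is injective on $D(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $A_L\in\M_n(B)$. The map
$y\mapsto(y,\partial y,\dots,\partial^{n-1}y)$ identifies the kernel of
$L$ on $D(\lambda)$ with the kernel of $\partial-A_L$ on $D(\lambda)^n$.

(1) By \eqref{gauge}, the columns $y_j$ of $Y$ satisfy
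\[
y_j'+\tau_jy_j-A_Ly_j=-\sum_{i<j}T_{ij}y_i .
\]
If $y_i\in B^n$ for $i<j$, then $\partial-A_L$ kills the class of $y_j$
in $D(\tau_j)^n$, so $y_j\in B^n$. By induction, $Y\in\M_n(B)$. Moreover
$(\det Y)'=(\tr A_L-\tr T)\det Y$, and $dx/dt\in B$. So $\det Y$ is
invertible in $B$ by Lemma \ref{B}(4).

(2) The matrix $Y$ acts bijectively on $D(\lambda)^n$, and
\eqref{gauge} says that $(\partial-A_L)\circ Y=Y\circ(\partial-T)$. The
operator $\partial-T$ is triangular with injective diagonal entries,
hence injective.
\end{proof}

The hypothesis on the leading coefficient always holds at a finite
point, by Lemma \ref{B}(2). At infinity it holds when that coefficient
is a monomial.

\section{The Laplace transform}

Fix $a\in K$ and $\alpha\in\bQ$.

\begin{proposition}\label{Lap}
There is a $K$-linear bijection $\cL:\cM_{a,\alpha}\to\cN_{a,\alpha}$
with $\cL\circ\phi=(\cF\phi)\circ\cL$ for all $\phi\in K[x,\partial]$.
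In particular, $\phi$ is injective on $\cM_{a,\alpha}$ if and only if
$\cF\phi$ is injective on $\cN_{a,\alpha}$.
\end{proposition}

\begin{proof}
We may assume $\alpha>0$. For $n\ge0$ put
\[
u_n=(x-a)^{\alpha+n-1},\qquad
\widehat u_n=(-1)^n(\alpha)_n\,e^{ax}x^{-\alpha-n}.
\]
Changing finitely many terms of a series does not change its class.
So every element of $\cM_{a,\alpha}$ is represented by a series
$\sum_{n\ge1}c_nu_n$, and every element of $\cN_{a,\alpha}$ by a series
$\sum_{n\ge1}c_n\widehat u_n$. By Lemma \ref{B}(1), the first series
represents zero if and only if the second does. Thus
$\sum c_nu_n\mapsto\sum c_n\widehat u_n$ defines a bijection $\cL$. For
$n\ge1$,
\begin{align*}
(x-a)u_n&=u_{n+1}, & \partial u_n&=(\alpha+n-1)u_{n-1},\\
(\partial-a)\widehat u_n&=\widehat u_{n+1}, &
-x\widehat u_n&=(\alpha+n-1)\widehat u_{n-1}.
\end{align*}
Hence $\cL\circ x=\partial\circ\cL$ and $\cL\circ\partial=-x\circ\cL$.
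\end{proof}

This also settles the first-order hypothesis of Lemma \ref{key}(2).

\begin{corollary}\label{one}
Let $b\in K$ and $\gamma\in\bQ$. Then $\partial-\gamma/(x-b)$ is
injective on $\cM_{a,\alpha}$, and $\partial-b+\gamma/x$ is injective on
$\cN_{a,\alpha}$.
\end{corollary}

\begin{proof}
For $b=a$ the first claim is Lemma \ref{B}(3). In particular $\partial$
is injective on $\cM_{a,\alpha}$. For $b\ne a$, the series
$g=\big(1+\frac{x-a}{a-b}\big)^\gamma$ is invertible in $B_0$ by Lemma
\ref{B}(2), and $\partial-\gamma/(x-b)=g\circ\partial\circ g^{-1}$. This
proves the first claim. Since $x-b$ is invertible in $B_0$, the second
follows from Proposition \ref{Lap} and the identity
\[
\cF\big((x-b)\partial-(\gamma-1)\big)=-x(\partial-b+\gamma/x).\qedhere
\]
\end{proof}

\section{Necessary conditions}

Let $\psi=\cF\phi$, where $\phi$ is a $G$-operator with leading
coefficient $q$. Condition (1) holds because $\phi$ has positive order.
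Condition (2) follows from Theorem \ref{G} and \eqref{NR}. By
\eqref{lead}, $\mu=\deg q$ and the leading coefficient of $\psi$ is a
monomial.

Let $a$ be a root of $q$, of multiplicity $m$. By Theorem \ref{G},
Lemma \ref{exp} and (F2), $\psi$ has $m$ independent solutions
$e^{ax}(y_1,\dots,y_m)(1/x)^{\Gamma_a}$, with $y_i\in K((1/x))$ and
$\Gamma_a\in\M_m(\bQ)$ upper triangular. Solutions with distinct
exponential factors are independent \cite[\S3.2]{VS}, so we obtain
$\mu$ independent solutions in all. Their Wronskian matrix is
$Y(1/x)(1/x)^\Gamma\exp(-\Delta x)$, where
\[
Y\in\GL_\mu(K((t))),\qquad \Gamma=\bigoplus_a\Gamma_a,\qquad
\Delta=\bigoplus_a(-a)I_{\ord_aq}.
\]

It remains to show that $Y\in\GL_\mu(B_1)$. By Theorem \ref{G}, $\phi$
has the local Bombieri property at every $a\in K$. Lemma \ref{key}(2)
and Corollary \ref{one} show that $\phi$ is injective on every
$\cM_{a,\alpha}$. By Proposition \ref{Lap}, $\psi$ is injective on every
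$\cN_{a,\alpha}$. Lemma \ref{key}(1) at infinity now gives
$Y\in\GL_\mu(B_1)$, which proves (3).\qed

\section{Sufficient conditions}

Assume (1), (2) and (3), and put $\phi=\cF^{-1}\psi$. By (1), $\phi$ has
order $\nu\ge1$. By (2) and \eqref{NR}, it is regular at $0$ and at
infinity, so by \eqref{lead} the leading coefficient of $\psi$ is a
monomial. By (3), some $Y\in\GL_\mu(B_1)$ satisfies \eqref{gauge} for
$L=\psi$, where $T$ is upper triangular with diagonal entries
$-\delta_j-\gamma_j/x$, $\delta_j\in K$, $\gamma_j\in\bQ$.

We first check that the exponents are rational. Suppose that $\psi$ has
a nonzero solution in $x^{-\sigma}\overline K((1/x))$. Write the
corresponding solution of $Z'=A_\psi Z$ as $x^{-\sigma}Yh$, with
$0\ne h\in\overline K((1/x))^\mu$. Then $h'=(T+\sigma/x)h$, so the last
nonzero entry $h_j$ of $h$ satisfies
\[
h_j'/h_j=-\delta_j+(\sigma-\gamma_j)/x .
\]
In the logarithmic derivative of a Laurent series in $1/x$, the
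coefficient of $1/x$ is an integer. Hence $\sigma\in\bQ$. By (F1), the
exponents of $\psi$ at infinity are rational, and by Lemma \ref{exp} so
are the $\nu$ exponents of $\phi$ at $0$. By (F2), the system
$Z'=A_\phi Z$ has a solution $Y_0(x)x^C$ with $Y_0\in\GL_\nu(K((x)))$
and $C\in\M_\nu(\bQ)$ upper triangular.

Now reverse the last step of section 5. Lemma \ref{key}(2) and Corollary
\ref{one} show that $\psi$ is injective on every $\cN_{0,\alpha}$. By
Proposition \ref{Lap}, $\phi$ is injective on every $\cM_{0,\alpha}$.
Lemma \ref{key}(1) at $0$ gives $Y_0\in\GL_\nu(B_0)$. So $\phi$ meets
the definition of a $G$-operator, and Theorem \ref{main} is proved.\qed

\end{document}
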